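\documentclass[pra,amsmath,amssymb,twocolumn]{revtex4}

\newcommand\ket[1]{\ensuremath{|#1\rangle}}
\newcommand\bra[1]{\ensuremath{\langle#1|}}
\newcommand\oprod[2]{\ensuremath{|#1\rangle\langle#2|}}
\newcommand\ip[2]{\ensuremath{\langle#1,#2\rangle}}
\newcommand\tr{\mathop{\rm tr}\nolimits}
\newcommand\Tr{\mathop{\rm Tr}\nolimits}
\newcommand\re{\mathop{\rm Re}\nolimits}

\begin{document}

\title{Robust boundary effect of dense coding}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
No partially entangled pair of $d$-level systems can carry $d^2-1$ letters without error. We show that this boundary effect is stable when errors are allowed. For every dimension, every pure state and arbitrary encoding operations, the least total error with $d^2-1$ letters is at least $1/11$ of that with $d^2$ letters. Near maximal entanglement the ratio is at least $1/2$ to leading order, and $1/2$ is optimal in every dimension. We also extend the error-free statement to $d^2-k$ unitarily encoded letters, by a lower bound on the smallest Schmidt coefficient that is attained for $k=d/2$.
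\end{abstract}

\maketitle

Dense coding~\cite{BW92} lets Alice send one of $d^2$ letters to Bob by transmitting a single $d$-level system, provided that it is maximally entangled with a system Bob already holds. She writes the letter by a local operation and he reads it by a joint measurement. When the pair is only partially entangled, the $d^2$ encoded states can no longer be orthogonal. The two parties must then accept errors or use a smaller alphabet.

Both options have been studied. Feng, Duan and Ji~\cite{FDJ06} found the least error for the full alphabet, and this error has since been related to the certification of entanglement~\cite{MNG21}. Mozes, Oppenheim and Reznik~\cite{MOR05} investigated error-free coding with $N<d^2$ letters. Wu \textit{et~al.}~\cite{WCSG06} proved that it requires the largest Schmidt coefficient to be at most $d/N$; refinements and numerical phase diagrams appear in Refs.~\cite{BGMW08,GWB08,BC08}. The numerics of Ref.~\cite{MOR05} suggested that partial entanglement never suffices for $N=d^2-1$. Ji, Feng, Duan and Ying~\cite{JFDY06} proved this boundary effect for unitary encoding, and Gerjuoy, Williams and Bourdon~\cite{GWB08} gave an algebraic proof. Bourdon and Gerjuoy~\cite{BG09} extended it to arbitrary encoding operations. They also showed that $d^2-1$ letters can be sent with high probability by suitable states close to the maximally entangled one.

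These impossibility proofs use exact orthogonality. They leave open how much is gained by giving up one letter, and in particular whether the remaining error can be of smaller order than before. To state the answer, let $d\ge2$ and let the shared state be
\begin{equation*}
  \ket{\psi}=\sum_{j=0}^{d-1}\sqrt{\lambda_j}\,\ket{j}_A\ket{j}_B,
  \qquad \lambda_0\ge\cdots\ge\lambda_{d-1}.
\end{equation*}
A scheme with $N$ letters consists of $N$ trace-preserving operations on $A$ and an $N$-outcome measurement on $AB$. If letter $t$ is decoded correctly with probability $p_t$, the total error is $E=\sum_t(1-p_t)$. Let $E_N$ be its minimum over all schemes and $E_N^{\rm u}$ its minimum over schemes with unitary encoding. The result of Ref.~\cite{FDJ06} reads
\begin{equation}
  \label{eq:full}
  E_{d^2}=d^2-d\Bigl(\sum_j\sqrt{\lambda_j}\Bigr)^2
  =d\sum_{i<j}\bigl(\sqrt{\lambda_i}-\sqrt{\lambda_j}\bigr)^2.
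\end{equation}

Our first result is that, for every $d$ and every $\ket{\psi}$,
\begin{equation}
  \label{eq:global}
  \frac{E_{d^2}}{11}\le E_{d^2-1}\le E_{d^2},
  \qquad
  E^{\rm u}_{d^2-1}\ge\frac{E_{d^2}}{2d\lambda_0}.
\end{equation}
This determines $E_{d^2-1}$ up to a universal factor. The boundary effect of Refs.~\cite{JFDY06,BG09} is the special case $E_{d^2-1}=0$.

Our second result gives the optimal constant near maximal entanglement. Write $\lambda_j=(1+h_j)/d$ and $\epsilon^2=\sum_jh_j^2$, so that $E_{d^2}=d\epsilon^2/4+O(\epsilon^3)$. All $O$ terms refer to $\epsilon\to0$, with constants depending only on $d$. Then
\begin{equation}
  \label{eq:half}
  E_{d^2-1}\ge\tfrac12E_{d^2}-O(\epsilon^3).
\end{equation}
Unitary encoding attains this bound up to $O(\epsilon^3)$ whenever the $h_j$ can be ordered so that, with $\omega=e^{2\pi i/d}$,
\begin{equation}
  \label{eq:fourier}
  \sum_jh_j\omega^{cj}=0\quad\text{whenever }\gcd(c,d)>1.
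\end{equation}
For prime $d$ this covers every state. For any $d$ it covers $h_j\propto\cos(2\pi j/d)$, so the factor $1/2$ cannot be improved in any dimension.

Our third result concerns smaller alphabets. If $N=d^2-k$ unitarily encoded letters can be sent without error and $1\le k<d$, then
\begin{equation}
  \label{eq:min}
  \lambda_{d-1}\ge\frac{d-k^2/d}{N}.
\end{equation}
The bound $\lambda_0\le d/N$ of Ref.~\cite{WCSG06} implies only $\lambda_{d-1}\ge(d-k)/N$. For $k=1$, Eq.~\eqref{eq:min} says $\lambda_{d-1}\ge1/d$, which is again the boundary effect. For even $d$ and $k=d/2$, we give a state that attains it.

We start with notation. Let $\Lambda$ be the reduced state of $A$. We may assume that $\Lambda$ is invertible: both sides of each inequality in Eq.~\eqref{eq:global} are continuous in $\ket{\psi}$, and $N>d^2-d$ orthogonal states require full Schmidt rank. We identify the vector $(K\otimes I)\ket{\psi}$ with the matrix $K$. The state space of $AB$ then becomes the space $\mathcal M$ of $d\times d$ matrices, with
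\begin{equation*}
  \ip{B}{K}=\tr(\Lambda B^\dagger K),\qquad\|K\|^2=\ip{K}{K}.
\end{equation*}
Traces of operators on $\mathcal M$ are written $\Tr$. An operation with Kraus operators $K_l$ produces the state $\rho=\sum_l\oprod{K_l}{K_l}$. Every orthonormal basis $\{B_t\}$ of $\mathcal M$ satisfies the completeness relations used in Ref.~\cite{GWB08},
\begin{equation}
  \label{eq:complete}
  \sum_tB_t^\dagger B_t=d\Lambda^{-1},\qquad
  \sum_tB_tB_t^\dagger=\tr(\Lambda^{-1})\,I.
\end{equation}
Indeed, the sums do not depend on the basis and can be evaluated on $\oprod{x}{j}/\sqrt{\lambda_j}$.

As usual in state discrimination~\cite{YKL75}, we look for an operator that dominates all signal states. For positive definite $Z$ on $\mathcal M$, the Cauchy--Schwarz inequality gives
\begin{equation}
  \label{eq:cs}
  |\ip{B}{K}|^2\le\ip{B}{ZB}\ip{K}{Z^{-1}K}.
\end{equation}
Suppose $\ip{K}{Z^{-1}K}\le1$ for every contraction $K$, that is, whenever $K^\dagger K\le I$. Then $\rho\le Z$ for every encoded state. This is because $\ip{B}{\rho B}=|\ip{B}{K}|^2$ for some $K=\sum_lc_lK_l$ with $\sum_l|c_l|^2=1$, and such a $K$ is a contraction. For example, the map $K\mapsto(\tr\sqrt\Lambda)K\sqrt\Lambda$ qualifies, and so $\sum_tp_t\le d(\tr\sqrt\Lambda)^2$. The standard protocol attains this value, which recovers Eq.~\eqref{eq:full}.

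To see the effect of a missing letter we use a family of such operators. For a density matrix $\Gamma$ on $A$, define $Z_\Gamma$ by the quadratic form of its inverse,
\begin{equation*}
  T_\Gamma(K)=\ip{K}{Z_\Gamma^{-1}K}
  =\tfrac34\|K\|^2+\tfrac14\tr(K^\dagger\Gamma K).
\end{equation*}
Every contraction obeys
\begin{equation}
  \label{eq:contraction}
  T_\Gamma(K)\le\tfrac34\|K\|^2+\tfrac14\le1,
\end{equation}
so $\rho\le Z_\Gamma$ for all encoded states. If $\Gamma$ has eigenvalues $\gamma_x$ and eigenvectors $\ket{\gamma_x}$, the matrices $\oprod{\gamma_x}{j}$ are eigenvectors of $Z_\Gamma$, and
\begin{equation}
  \label{eq:trace}
  \Tr Z_\Gamma=\sum_{x,j}\frac{4\lambda_j}{3\lambda_j+\gamma_x}.
\end{equation}

When $\Gamma$ is unitarily equivalent to $\Lambda$, pairing the terms $(x,j)$ and $(j,x)$ gives $\Tr Z_\Gamma=d^2-\beta$, where
\begin{equation}
  \label{eq:beta}
  \beta=\sum_{i<j}\frac{2(\lambda_i-\lambda_j)^2}
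  {(3\lambda_i+\lambda_j)(\lambda_i+3\lambda_j)}
  \ge\frac{E_{d^2}}{2d\lambda_0}.
\end{equation}
The inequality follows term by term. Each denominator is at most $4(\lambda_i+\lambda_j)^2$, and $\sqrt{\lambda_0}\,(\sqrt{\lambda_i}+\sqrt{\lambda_j})\ge\lambda_i+\lambda_j$.

The freedom in $\Gamma$ lets us adapt $Z_\Gamma$ to any given unit vector $L\in\mathcal M$. Take a polar decomposition $L=U|L|$ with $U$ unitary. The choice $\Gamma=U\Lambda U^\dagger$ gives $T_\Gamma(L)=1$, and hence by Eq.~\eqref{eq:cs}
\begin{equation}
  \label{eq:adapt}
  \ip{L}{Z_\Gamma L}\ge1.
\end{equation}

This already settles unitary encoding. Let $U_t$ be the $d^2-1$ encoding operators and $M_t$ the measurement operators. Put $B_t=M_tU_t/\sqrt{p_t}$, or $B_t=0$ if $p_t=0$. Then $\oprod{B_t}{B_t}\le M_t$, and $p_t=|\ip{B_t}{U_t}|^2\le\ip{B_t}{Z_\Gamma B_t}$. Some unit vector $L$ is orthogonal to all the $B_t$, so $\sum_t\oprod{B_t}{B_t}\le I-\oprod{L}{L}$. Adapting $\Gamma$ to $L$, we get
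\begin{equation*}
  \sum_tp_t\le\Tr Z_\Gamma-1=d^2-1-\beta.
\end{equation*}
Thus $E^{\rm u}_{d^2-1}\ge\beta$, which proves the last inequality in Eq.~\eqref{eq:global}.

With general encoding, the spare dimension may be occupied by a mixed signal state. We first show that at most one letter can profit from it. Consider a scheme with letters $t=1,\ldots,d^2-1$ and total error $E\le1/10$. By a unitary recombination, choose nonzero Kraus operators $K_{tl}$ for letter $t$ such that
\begin{equation*}
  \ip{K_{tl}}{M_tK_{tl'}}=p_{tl}\delta_{ll'}.
\end{equation*}
Put $B_{tl}=M_tK_{tl}/\sqrt{p_{tl}}$, or zero if $p_{tl}=0$. Then $\sum_l\oprod{B_{tl}}{B_{tl}}\le M_t$ and $\ip{B_{tl}}{K_{tl}}=\sqrt{p_{tl}}$. In particular,
\begin{equation*}
  r_{tl}:=p_{tl}/\|K_{tl}\|^2\le\|B_{tl}\|^2.
\end{equation*}
Let $r_{t0}$ be the largest of these ratios, and let $m_t$ be the largest of the others, or zero if there are none. Since $\sum_l\|K_{tl}\|^2=1$, we have $r_{t0}\ge p_t$. Also $r_{t0}+m_t\le\Tr M_t$, so
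\begin{equation*}
  \sum_tm_t\le d^2-\sum_tp_t=1+E\le\tfrac{11}{10}.
\end{equation*}
We can therefore label the letters so that $m_t\le11/20$ for all $t\ge2$.

Fix $t\ge2$ and put $B_t=B_{t0}$ and $y=1-\|K_{t0}\|^2$. From
\begin{equation*}
  \tfrac9{10}\le p_t\le p_{t0}+\tfrac{11}{20}y\le1-\tfrac9{20}y
\end{equation*}
we obtain $y\le2/9$ and then $p_{t0}\ge7/9$. Equations~\eqref{eq:cs} and \eqref{eq:contraction} now give, for every $\Gamma$,
\begin{equation}
  \label{eq:good}
  \ip{B_t}{Z_\Gamma B_t}\ge\frac{p_{t0}}{1-3y/4}
  \ge p_{t0}+\tfrac7{12}y\ge p_t.
\end{equation}

It remains to treat letter $1$, whose state we call $\rho$. Let $\Pi$ project onto a two-dimensional subspace orthogonal to all $B_t$ with $t\ge2$. Then
\begin{equation*}
  M_1\le I-\sum_{t\ge2}\oprod{B_t}{B_t}=\Pi+R,
\end{equation*}
where $R\ge0$ and $R\Pi=0$. Since $\|B_t\|^2\ge p_t$, we have $\Tr R\le E':=\sum_{t\ge2}(1-p_t)$. Put $p=\Tr(\Pi\rho)$. Then $p_1\le p+\Tr(R\rho)\le p+E'(1-p)$, whence
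\begin{equation}
  \label{eq:p}
  1-p\le\frac{E-E'}{1-E'}\le E.
\end{equation}
Summing Eq.~\eqref{eq:good} and using $\Tr(R\rho)\le\Tr(RZ_\Gamma)$ gives $\sum_tp_t\le\Tr Z_\Gamma-\Tr(Z_\Gamma\Pi)+p$. Hence, for every density matrix $\Gamma$,
\begin{equation}
  \label{eq:key}
  E\ge\bigl[d^2-\Tr Z_\Gamma\bigr]+\bigl[\Tr(Z_\Gamma\Pi)-1-p\bigr].
\end{equation}
By the singular value decomposition, we can choose Kraus operators $K_0,K_1,\ldots$ for letter $1$, possibly zero, and an orthonormal basis $L_0,L_1$ of the range of $\Pi$ such that
\begin{equation*}
  \Pi K_i=\sqrt{pw_i}\,L_i\quad(i=0,1),\qquad \Pi K_l=0\quad(l\ge2).
\end{equation*}
Here $0\le w_0\le w_1$ and $w_0+w_1=1$. From now on, sums over $i$ run over $0,1$. We apply Eq.~\eqref{eq:key} with two different choices of $\Gamma$.

For the first choice, let $\Gamma_1$ maximize $\ip{L_0}{Z_\Gamma L_0}$ among matrices unitarily equivalent to $\Lambda$. The maximum $a$ is at least $1$ by Eq.~\eqref{eq:adapt}. Put $a'=\ip{L_1}{Z_{\Gamma_1}L_1}$. Write $K_i=U_i|K_i|$ and define $\Gamma_0$ by $U_0^\dagger\Gamma_0U_0=U_1^\dagger\Gamma_1U_1=:\Theta$. Then
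\begin{equation*}
  \sum_iT_{\Gamma_i}(K_i)\le\tfrac34
  +\tfrac14\tr\Bigl(\Theta\sum_iK_i^\dagger K_i\Bigr)\le1.
\end{equation*}
Since $\sqrt p=\sum_i\sqrt{w_i}\ip{L_i}{K_i}$, Eq.~\eqref{eq:cs} and a second use of Cauchy--Schwarz give
\begin{equation*}
  p\le\sum_iw_i\ip{L_i}{Z_{\Gamma_i}L_i}\le w_0a+w_1a'.
\end{equation*}
Consequently $w_1(a+a')\ge p+(w_1-w_0)a\ge2w_1p$, that is, $\Tr(Z_{\Gamma_1}\Pi)\ge2p$. Equations~\eqref{eq:p} and \eqref{eq:key} yield $E\ge\beta-(1-p)\ge\beta-E$. We have shown that
\begin{equation}
  \label{eq:minbeta}
  E_{d^2-1}\ge\min\{1/10,\ \beta/2\}.
\end{equation}

We can now finish the proof of Eq.~\eqref{eq:global}. Deleting a letter does not increase the total error, and adding a letter that is never decoded increases it by $1$. Thus $E_{d^2}-1\le E_{d^2-1}\le E_{d^2}$, which suffices if $E_{d^2}>11/10$.

Suppose instead that $E_{d^2}\le11/10$. Let $m\le1/\sqrt d$ be the mean of the $\sqrt{\lambda_j}$, so that $E_{d^2}=d^2\sum_j(\sqrt{\lambda_j}-m)^2$. The deviations from $m$ sum to zero, so $(\sqrt{\lambda_0}-m)^2\le(d-1)E_{d^2}/d^3$. It follows that
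\begin{equation*}
  \sqrt{d\lambda_0}\le1+\tfrac12\sqrt{E_{d^2}},
\end{equation*}
and hence $4d\lambda_0<11$. By Eq.~\eqref{eq:beta}, both entries of the minimum in Eq.~\eqref{eq:minbeta} are at least $E_{d^2}/11$.

The second choice of $\Gamma$ proves Eq.~\eqref{eq:half}. Take an optimal scheme. Then $1-p\le E\le E_{d^2}=O(\epsilon^2)$, and in particular $E\le1/10$ for small $\epsilon$. Define
\begin{equation*}
  F_i=\sqrt p\,K_i-\sqrt{w_i}\,L_i,\qquad V_i=L_i+\sqrt{w_i}\,F_i.
\end{equation*}
Because $p\le\sum_i\|K_i\|^2\le1$, we have $\sum_i\|F_i\|^2\le1-p$ and $p\sum_iK_i^\dagger K_i=I+O(\epsilon^2)$. Expanding the latter sum and the sum below in terms of $L_i$ and $F_i$, we find
\begin{multline}
  \label{eq:VV}
  \sum_iw_iV_i^\dagger V_i=I+O(\epsilon^2)\\
  -\sum_i\sqrt{w_i}\,(1-w_i)(L_i^\dagger F_i+F_i^\dagger L_i).
\end{multline}

Now let $U_i$ be a unitary with $V_i=U_i|V_i|$. We claim that there are a mixture $\Gamma$ of unitary conjugates of $\Lambda$ and a traceless Hermitian matrix $\Xi=O(\epsilon)$ such that
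\begin{gather}
  U_i^\dagger\Gamma U_i=\Lambda+w_i\Xi\qquad(i=0,1),\label{eq:Xi}\\
  \tr\Lambda^2-\tr\Gamma^2=w_0w_1\tr\Xi^2.\label{eq:purity}
\end{gather}
If $w_0=w_1$, take $\Gamma=I/d$ and $\Xi=2(I/d-\Lambda)$. Otherwise $r=w_0/w_1<1$, and the map
\begin{equation*}
  \Gamma\mapsto U_0\bigl[(1-r)\Lambda+rU_1^\dagger\Gamma U_1\bigr]U_0^\dagger
\end{equation*}
is a strict contraction of the set of such mixtures. Its fixed point satisfies Eq.~\eqref{eq:Xi} with $\Xi=(U_1^\dagger\Gamma U_1-\Lambda)/w_1$, which is $O(\epsilon)$ since $w_1\ge1/2$. Eliminating $\tr(\Lambda\Xi)$ between the two equations $\tr\Gamma^2=\tr(\Lambda+w_i\Xi)^2$ gives Eq.~\eqref{eq:purity}.

We estimate the two brackets of Eq.~\eqref{eq:key} for this $\Gamma$. Write $\gamma_x=(1+g_x)/d$, so that $\sum_xg_x=0$ and $\sum_xg_x^2\le\epsilon^2$. The summand in Eq.~\eqref{eq:trace} is
\begin{equation*}
  1-\tfrac14(g_x-h_j)(1-h_j)+\tfrac1{16}(g_x-h_j)^2+O(\epsilon^3).
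\end{equation*}
By Eq.~\eqref{eq:purity}, $\epsilon^2-\sum_xg_x^2=d^2w_0w_1\tr\Xi^2$. Summing over $x$ and $j$ therefore gives
\begin{equation}
  \label{eq:first}
  d^2-\Tr Z_\Gamma=\frac{d\epsilon^2}8
  +\frac{d^3}{16}w_0w_1\tr\Xi^2+O(\epsilon^3).
\end{equation}

For the second bracket, use $\ip{L}{Z_\Gamma L}\ge2\re\ip{L}{V}-T_\Gamma(V)$. By Eq.~\eqref{eq:Xi}, $T_\Gamma(V_i)=\|V_i\|^2+\frac14w_i\tr(\Xi V_i^\dagger V_i)$. Hence
\begin{equation*}
  \Tr(Z_\Gamma\Pi)\ge2-\sum_iw_i\|F_i\|^2
  -\tfrac14\tr\Bigl(\Xi\sum_iw_iV_i^\dagger V_i\Bigr).
\end{equation*}
By Eq.~\eqref{eq:VV} and $\tr\Xi=0$, the absolute value of the last term is, up to $O(\epsilon^3)$, at most
\begin{multline*}
  \tfrac12\sum_i\sqrt{w_i}\,(1-w_i)\,|\ip{L_i\Xi\Lambda^{-1}}{F_i}|\\
  \le\sum_i(1-w_i)\|F_i\|^2
  +\frac{w_0w_1}{16}\sum_i\|L_i\Xi\Lambda^{-1}\|^2.
\end{multline*}
Equation~\eqref{eq:complete} implies $\sum_iL_i^\dagger L_i\le d\Lambda^{-1}$, so the last sum is at most $d^3\tr\Xi^2+O(\epsilon^3)$. Together with $\sum_i\|F_i\|^2\le1-p$, this gives
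\begin{equation}
  \label{eq:second}
  \Tr(Z_\Gamma\Pi)-1-p\ge-\frac{d^3}{16}w_0w_1\tr\Xi^2-O(\epsilon^3).
\end{equation}
The terms containing $\Xi$ cancel between Eqs.~\eqref{eq:first} and \eqref{eq:second}. Thus $E\ge d\epsilon^2/8-O(\epsilon^3)$, which is Eq.~\eqref{eq:half}.

Next we construct a scheme that attains this bound under condition~\eqref{eq:fourier}. After a local change of basis, $\Lambda=(I+\delta)/d$, where $\delta$ is the circulant matrix with eigenvalues $h_j$. Call the entries $\bra{j}Y\ket{j+c}$ the $c$th diagonal of a matrix $Y$, with indices taken modulo $d$. Condition~\eqref{eq:fourier} says that $\delta$ is supported on diagonals with $c$ coprime to $d$.

We start from the shift-and-multiply basis~\cite{Wer01}
\begin{equation*}
  U_{ab}\ket{j}=\phi_a(j)\,\omega^{bj}\ket{j+a},\qquad a,b\in\mathbb Z_d.
\end{equation*}
Here $\phi_a=1$ for $a\ne1$, while $\phi_1(j)=\phi(j):=\exp(i\,3^j)$ for $0\le j<d$. Since $\pi$ is irrational, a product $\phi(j)\phi(l)$ determines the unordered pair $\{j,l\}$. Write $t=(a,b)$, so that $U_0=I$, and put $\tau=\tr/d$. The $U_t$ are orthonormal for the inner product $\tau(B^\dagger K)$. Conjugation by $U_t$ maps each diagonal to itself, and
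\begin{equation}
  \label{eq:twirl}
  \sum_tU_t^\dagger YU_t=0\qquad\text{if }\tr Y=0.
\end{equation}

We claim that there is a linear operator $\Omega$ on matrices, anti-Hermitian for this inner product, such that for all $t\ne0$
\begin{equation}
  \label{eq:target}
  U_t^\dagger\Omega(U_t)+\Omega(U_t)^\dagger U_t
  =\Delta_t:=\tfrac12(\delta+U_t^\dagger\delta U_t).
\end{equation}
This is a real linear system for $\Omega$. It is solvable if $\sum_t\tau(Y_t\Delta_t)=0$ for every family of Hermitian matrices $(Y_t)_{t\ne0}$ that is orthogonal to all possible left-hand sides. Set $Y_0=0$. The pairing of $(Y_t)$ with the left-hand sides is $2\re\Tr(\mathcal Y^\dagger\Omega)$, where $\mathcal Y$ is the linear map $U_t\mapsto U_tY_t$. It vanishes for all anti-Hermitian $\Omega$ exactly when $\mathcal Y$ is Hermitian, that is, when
\begin{equation}
  \label{eq:dual}
  \tau\bigl(U_s^\dagger U_t(Y_t-Y_s)\bigr)=0\qquad\text{for all }s,t.
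\end{equation}

Fix $c$ coprime to $d$, and take $s=(a,b)$ and $t=(a+c,b')$. These instances of Eq.~\eqref{eq:dual} involve only the $c$th diagonals of the $Y_t$, because
\begin{equation*}
  U_s^\dagger U_t=\sum_j\chi_a(j)\,\omega^{b'j-b(j+c)}\oprod{j+c}{j},
\end{equation*}
where $\chi_a(j)=\phi_{a+c}(j)/\phi_a(j+c)$. Expand $\bra{j}Y_{ab}\ket{j+c}=\sum_u\omega^{bu}z_a(u,j)$. Comparing Fourier coefficients in $b$ and $b'$ turns the equations into
\begin{equation*}
  z_a(u,j+u)=\frac{\chi_a(j)}{\chi_a(j+u)}\,z_{a+c}(u,j).
\end{equation*}
As $c$ generates $\mathbb Z_d$, all the $z_a$ are determined by $z_{1+c}$. Applying the recursion $d$ times returns to $z_{1+c}(u,j)$, and only the steps $a=1$ and $a=1-c$ contribute a factor. The total factor is
\begin{equation*}
  \frac{\phi(j+u+c)\,\phi(j+u)}{\phi(j+c)\,\phi(j+2u)},
\end{equation*}
which equals $1$ only for $u=0$ or $u=c$. So $z_{1+c}(u,j)=0$ for all other $u$, and the space of solutions has complex dimension at most $2d$.

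On the other hand, $Y+U_t^\dagger Y'U_t$ solves Eq.~\eqref{eq:dual} for any $Y,Y'$ supported on the $c$th diagonal. These solutions form a space of dimension $2d$, since averaging over $t$ recovers $Y$. Hence there are no others. The condition $Y_0=0$ forces $Y'=-Y$. The contribution of the $c$th diagonals to $\sum_t\tau(Y_t\Delta_t)$ is then
\begin{equation*}
  \tfrac12\sum_t\tau\bigl[(Y-U_t^\dagger YU_t)(\delta+U_t^\dagger\delta U_t)\bigr]=0
\end{equation*}
by Eq.~\eqref{eq:twirl}. Diagonals with $c$ not coprime to $d$ contribute nothing, as $\Delta_t$ vanishes on the $(-c)$th diagonal. This proves the claim. We may choose $\Omega$ linear in $\delta$, so that $\Omega=O(\epsilon)$.

Put $C_t=e^{\Omega}(U_t)/\sqrt d$. Bob measures in the orthonormal basis $(C_t\otimes I)\sum_j\ket{j}\ket{j}$ and assigns outcome $0$ to any letter. Alice encodes letter $t\ne0$ by the unitary polar factor of $C_t$. The amplitude of the correct outcome is
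\begin{equation*}
  \tr(|C_t|\sqrt\Lambda)=1-\tfrac12\tr\bigl(|C_t|-\sqrt\Lambda\bigr)^2.
\end{equation*}
By Eq.~\eqref{eq:target}, $|C_t|^2=(I+\Delta_t)/d+O(\epsilon^2)$. Hence $1-p_t\le\frac14\tau[(\Delta_t-\delta)^2]+O(\epsilon^3)$, and Eq.~\eqref{eq:twirl} gives
\begin{equation*}
  E\le\tfrac1{16}\sum_t\tau\bigl[(U_t^\dagger\delta U_t-\delta)^2\bigr]+O(\epsilon^3)
  =\frac{d\epsilon^2}8+O(\epsilon^3).
\end{equation*}
This matches Eq.~\eqref{eq:half}.

We turn to Eq.~\eqref{eq:min}, with $\Lambda$ diagonal again. Complete the $N=d^2-k$ orthonormal encoding unitaries to an orthonormal basis of $\mathcal M$ by $L_1,\ldots,L_k$. Put $\mu_j=d/\lambda_j-N$, and let $\bar\mu$ be the mean of the $\mu_j$. Equation~\eqref{eq:complete} becomes
\begin{equation*}
  \sum_lL_l^\dagger L_l=\sum_j\mu_j\oprod{j}{j},\qquad
  \sum_lL_lL_l^\dagger=\bar\mu I.
\end{equation*}
The second relation gives $L_lL_l^\dagger\le\bar\mu I$, and so $L_l^\dagger L_l\le\bar\mu I$. The first then gives $0\le\mu_j\le k\bar\mu$. Moreover $d\lambda_{d-1}\bar\mu\le\sum_j\lambda_j\mu_j=k$. Therefore
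\begin{equation*}
  d-N\lambda_{d-1}=\lambda_{d-1}\mu_{d-1}\le k\lambda_{d-1}\bar\mu\le k^2/d,
\end{equation*}
which is Eq.~\eqref{eq:min}. In an error-free scheme with general encoding, the ranks of the signal states sum to at most $d^2$. At least $d^2-2k$ letters are then encoded unitarily. For $2k<d$, Eq.~\eqref{eq:min} thus still holds with $k$ replaced by $2k$ and $N$ by $d^2-2k$.

To see that Eq.~\eqref{eq:min} can be attained, let $d=2k$, $n=4k-1$ and $\zeta=e^{2\pi i/n}$. Take the first $d-2$ Schmidt coefficients equal to $2/n$ and the last two equal to $3/(2n)$. For $t\in\mathbb Z_n$, let $G_t$ be the block-diagonal unitary whose $l$th block, for $1\le l<k$, is
\begin{equation*}
  \frac1{\sqrt2}\begin{pmatrix}
  \zeta^{(2l-1)t}&\zeta^{2lt}\\-\zeta^{-2lt}&\zeta^{-(2l-1)t}
  \end{pmatrix},
\end{equation*}
and whose last block is
\begin{equation*}
  \frac1{\sqrt3}\begin{pmatrix}
  \sqrt2\,\zeta^{(2k-1)t}&1\\-1&\sqrt2\,\zeta^{-(2k-1)t}
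  \end{pmatrix}.
\end{equation*}
Each frequency $f$ with $|f|\le2k-1$ carries weight $1/n$, so $\ip{G_s}{G_t}=\frac1n\sum_f\zeta^{f(t-s)}=\delta_{st}$. Multiplying on the left by the $k$ cyclic permutations of the blocks gives $N=kn=d^2-k$ orthonormal unitaries. Finally, $3/(2n)=(d-k^2/d)/N$, so equality holds in Eq.~\eqref{eq:min}.

In summary, giving up one of the $d^2$ letters reduces the least error of dense coding with a pure state by at most a universal factor. Near maximal entanglement it can at best halve the error, and this is achieved in every dimension. Giving up two letters is quite different: for $d=4$, the last example sends $14$ letters without error using partial entanglement. The constant $1/11$ has not been optimized. We also do not know whether, in composite dimensions, the factor $1/2$ is attained for spectra that violate condition~\eqref{eq:fourier}.

\section*{Acknowledgement}

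The idea of studying the vector orthogonal to all signal states comes from Ref.~\cite{JFDY06}. The reduction to one exceptional letter is an approximate form of the rank count in Ref.~\cite{BG09}.

\end{document}
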